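\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\comp}{{\mathbb C}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\chh}{{\mathcal H}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cb}{{\mathcal B}^\Gamma}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\Index}{\operatorname{index}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Hall Conductivity on the Hyperbolic Plane as an Averaged Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carey, Hannabuss, Mathai and McCann
that the Hall conductivity on the hyperbolic plane, in the continuous and in
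the discrete model, is $2(g-1)$ times a topological index. The conductivity is
obtained by integrating a constant Fredholm index over the quotient surface,
so that the factor $2(g-1)$ is the area of that surface divided by $2\pi$. A
calculation with a weighted shift then identifies the Fredholm index with the
topological one. No higher index theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Electrons confined to a surface in a perpendicular magnetic field respond to
an electric field with a transverse current. When the Fermi energy lies in a
spectral gap the coefficient of this response, the Hall conductivity, is an
integer in natural units. For a flat sample with arbitrary real flux this was
explained by Bellissard \cite{BES} and Xia \cite{Xia}, who expressed the
conductivity as a Fredholm index and as a topological index.

Carey, Hannabuss, Mathai and McCann \cite{CHMM} carried the theory over to the
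hyperbolic plane $\hyp$. The crystal is described by the fundamental group
$\Gamma$ of a closed surface $\Sigma=\Gamma\backslash\hyp$ of genus $g>1$. The
Hamiltonian is either $(d-i\eta)^*(d-i\eta)+V$, with $d\eta$ and $V$ periodic,
or a hopping operator on an orbit of $\Gamma$. The field determines a
multiplier $\sigma$, and the Fermi projection $P$ has a class in
$K_0(C^*_r(\Gamma,\sigma))$. Their main theorem (Theorem 4, Corollaries 6 and
12, and Section 11 of \cite{CHMM}) evaluates the conductivity, defined by the
area cocycle, as
$$
\tau_c(P)=2(g-1)(\rank\ce^0-\rank\ce^1)\in 2(g-1)\ints .
$$
Here $\ce^0,\ce^1$ are bundles on $\Sigma$ whose difference is sent to $[P]$
by the twisted Kasparov map $\mu_\sigma$. They also express this number as an
analytic index and by a Kubo formula.

Their proof passes through a groupoid equivalence, cyclic cohomology of smooth
subalgebras, a computation of $K$-groups, and a twisted version of the
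Connes--Moscovici higher index theorem \cite{CM}. The later accounts
\cite{CHM}, \cite{MM}, \cite{MT} also rest on higher index theory. There are
more direct approaches to quantisation, but they do not cover this theorem:
\cite{LT2} assumes finite propagation or polynomial volume growth, and
\cite{SCBM} works with finite periodic clusters.

The argument given here is as follows. Inserting a unit of flux at a point $v$
produces a Fredholm operator whose index $N(P)$ does not depend on $v$.
Integrate this index over $\Sigma$. The result is $4\pi(g-1)N(P)$ by
Gauss--Bonnet, and it is $2\pi\tau_c(P)$ by an exchange of integrals. This
proves the divisibility by $2(g-1)$ without $K$-theory. To see that $N$ is the
rank it is enough to test it on line bundles of large degree. For these the
Kasparov map gives a lowest Landau level, on which the Fredholm operator is a
shift.

Most of the ingredients are old. The Fredholm module and the area formula are
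due to Connes \cite{Co}, \cite{Co2} (see also \cite{Gu}), and both appear in
Section 7 of \cite{CHMM}. Our proof of Theorem \ref{area} follows the
Euclidean argument of Avron, Seiler and Simon \cite{ASS}, with Colin de
Verdi\`ere's proof of the area formula. The computation of the index of a flat
Landau level by a shift is also in \cite{ASS}, and hyperbolic Landau levels are
realised as Dirac indices in \cite{LT1}. The comparison with the Kubo formula
uses the cochain of \cite{CHMM}, as corrected in \cite{CHM}, and Lemma
\ref{est}(b) is a form of the thin triangle argument for rapid decay
\cite{Jo}. What we add is the observation that averaging already yields the
factor $2(g-1)$, an estimate which justifies the averaging despite exponential
volume growth, and the use of one Landau level in place of the higher index
theorem.

Two points about the statement should be made plain. First, the ordinary
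Fredholm index at a single base point is $\rank\ce^0-\rank\ce^1$. Section 11
of \cite{CHMM} attaches the factor $2(g-1)$ to that index as well, which is an
error of normalisation; we prove the corrected identity. Second, \cite{CHMM}
introduces the bundles as $\mu_\sigma^{-1}[P]$. That $\mu_\sigma$ is bijective
is a separate theorem, a consequence of \cite{Kas} and \cite{PR}, which we
neither reprove nor use. It serves only to guarantee that the bundles exist.
We prove integrality for every $P$, and the rank formula for every pair of
bundles representing $[P]$.

In Sections 2 and 3 we set up the geometry and the estimates. Section 4 proves
integrality and Section 5 treats the Kubo formula. We conclude in Section 6
with the topological index and the full statement, Theorem \ref{main}.

\section{Angles and areas in the hyperbolic plane}

We take $\hyp$ to be the unit disc with the metric $4|dz|^2/(1-|z|^2)^2$ of
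curvature $-1$, distance $d$ and area form $\omega$. Let $X_\Gamma$ be a
bounded Borel set meeting each $\Gamma$ orbit once; its area is $4\pi(g-1)$.
The symbol $dv$ always denotes area measure. Write $[x,y]$ for a geodesic
segment and $\Phi(x,y,z)$ for the oriented area of a geodesic triangle. For a
function $h$ of two points put
$$\delta h(x,y,z)=h(x,y)+h(y,z)+h(z,x).$$

The direction in which $x$ is seen from $v$ is the unit complex number
$$
u_v(x)=\frac{x-v}{1-\bar vx}\Big/\left|\frac{x-v}{1-\bar vx}\right|,
\qquad u_v(v)=1 .
$$
For $v\notin[x,y]$ let $\alpha_v(x,y)\in(-\pi,\pi)$ be the oriented angle
subtended by $[x,y]$ at $v$, so that $u_v(y)=e^{i\alpha_v(x,y)}u_v(x)$. All
our estimates use the weight
$$\rho_v(x,y)=e^{-d(v,[x,y])}.$$
Both $\alpha$ and $\rho$ are unchanged when an element of $\Gamma$ acts on all
three points.

\begin{lemma}\label{geom}
There are constants $C,c>0$ such that
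\begin{enumerate}
\item[(a)] $|\alpha_v(x,y)|\le4\rho_v(x,y)$, and
$|u_v(x)-u_v(y)|\le4\rho_v(x,y)$ for all $v,x,y$;
\item[(b)] $\int_\hyp\rho_v(x,y)^2\,dv\le C(1+d(x,y))$;
\item[(c)] $\int_\hyp\rho_v(x,y)\rho_v(y,z)\rho_v(z,x)\,dv\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $q$ be the point of $[x,y]$ nearest to $v$, at distance $r>0$. The
segment lies in the half-plane cut off from $v$ by the perpendicular to
$[v,q]$ at $q$. By the formula for the angle of parallelism, this half-plane
subtends the angle $4\arctan e^{-r}\le 4e^{-r}$. If $r=0$ the second
inequality is trivial.

(b) Choose at most $1+d(x,y)$ points $x_j$ such that every point of $[x,y]$ is
within distance $1$ of one of them. Then
$\rho_v^2\le e^2\sum_je^{-2d(v,x_j)}$, and
$\int_0^\infty e^{-2r}\sinh r\,dr<\infty$.

(c) The disc inscribed in a triangle has area less than $\pi$, hence radius
less than $1$. So some point is within distance $1$ of all three sides (in a
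degenerate triangle, the middle vertex). On the disc of radius $1$ about this
point the integrand is at least $e^{-6}$.
\end{proof}

\begin{lemma}[Connes' area formula]\label{connes}
Put
$$
\chi_v(x,y,z)=\bigl(1-u_v(x)\bar u_v(y)\bigr)\bigl(1-u_v(y)\bar u_v(z)\bigr)
\bigl(1-u_v(z)\bar u_v(x)\bigr).
$$
Then $\int_\hyp\chi_v(x,y,z)\,dv=4\pi i\,\Phi(x,y,z)$.
\end{lemma}
\begin{proof}
If $t_1,t_2,t_3$ have modulus $1$ and product $1$, then
$\prod(1-t_j)=\sum(\bar t_j-t_j)$. Hence, for $v$ off the sides of the
triangle,
$$
\chi_v=2i\,\delta(\sin\alpha_v)
=2i\,\delta\alpha_v-2i\,\delta(\alpha_v-\sin\alpha_v).
$$
Now $\delta\alpha_v$ is $2\pi$ times the winding number of the triangle about
$v$, so its integral is $2\pi\Phi$. The function
$v\mapsto\alpha_v(x,y)-\sin\alpha_v(x,y)$ is bounded by $\alpha_v(x,y)^2$ and
so is integrable by Lemma \ref{geom}. It is odd under reflection in a geodesic
through $x$ and $y$, so its integral vanishes.
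\end{proof}

\section{Periodic kernels}

\subsection{The two models}
Let $m$ be a non-zero $\Gamma$-invariant Radon measure on $\hyp$, let $W$ be a
separable Hilbert space, and put $\chh=L^2(\hyp,m;W)$. We suppose given
magnetic translations
$$
(U_\gamma\psi)(x)=\phi(x,\gamma)\psi(\gamma^{-1}x),\qquad
U_\gamma U_{\gamma'}=\bar\sigma(\gamma,\gamma')U_{\gamma\gamma'},
$$
where $\phi(x,\gamma)$ is unitary on $W$ and $\sigma$ is any multiplier. In
the \emph{continuous model} $m$ is area, $W=\comp$, and the $U_\gamma$
preserve a connection $\nabla=d-i\eta$, where $d\eta$ is the lift of a real
2-form on $\Sigma$. In the \emph{discrete model} $m$ is counting measure on an
orbit, so that $\chh=\ell^2(\Gamma)\otimes W$. The variables $x,y,z$ are always
integrated against $m$. After moving the origin we may assume that it is not an
atom of $m$.

Call a bounded operator $A$ \emph{periodic} if it commutes with the $U_\gamma$
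and $1_{X_\Gamma}A$ is Hilbert--Schmidt. It then has a kernel $a(x,y)$ whose
values are Hilbert--Schmidt operators on $W$, with norm $|a(x,y)|$. The factors
$\phi$ cancel in $|a(x,y)|$ and in
$$T_A(x,y,z)=\tr\bigl(a(x,y)a(y,z)a(z,x)\bigr),$$
so these functions are invariant under the diagonal action of $\Gamma$.

Let $\cb$ be the norm closure of the periodic operators whose kernels vanish
for large $d(x,y)$. The unitary
$\psi\mapsto(1_{X_\Gamma}U_\gamma^{-1}\psi)_{\gamma\in\Gamma}$ from $\chh$ to
$\ell^2(\Gamma)\otimes1_{X_\Gamma}\chh$ carries $U$ to the left regular
$\bar\sigma$-representation. It carries these operators to the finite sums
$\sum R_\gamma\otimes k_\gamma$, with $R$ the right regular
$\sigma$-representation and $k_\gamma$ Hilbert--Schmidt. Thus
\begin{equation}\label{tensor}
\cb=C^*_r(\Gamma,\sigma)\otimes\mathcal K(1_{X_\Gamma}\chh).
\end{equation}

\subsection{The basic estimate}
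Suppose that a function of several points is invariant under the diagonal
action of $\Gamma$, and is integrated against invariant measures with one
variable restricted to $X_\Gamma$. If the function is non-negative or the
integral converges absolutely, \emph{it does not matter which variable is
restricted}. Indeed, insert $1=\sum_\gamma1_{X_\Gamma}(\gamma x_j)$ and change
variables in each term. We call this \emph{unfolding}, and denote the common
value by $\int^\Gamma$.

For an invariant function $k$ of two points, or a periodic kernel, put
$$\|k\|_n^2=\int^\Gamma|k(x,y)|^2(1+d(x,y))^n\,dx\,dy .$$
We say that $k$ \emph{decays rapidly} if every $\|k\|_n$ is finite. We write
$\|\cdot\|_\HS$ for the $L^2$ norm over all of $\hyp\times\hyp$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\iiint|f_1(x,y)||f_2(y,z)||f_3(z,x)|\,dx\,dy\,dz
\le\|f_1\|_\HS\|f_2\|_\HS\|f_3\|_\HS .
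\end{equation}

\begin{lemma}\label{est}
For invariant functions $k,k_1,k_2,k_3\ge0$ one has
\begin{enumerate}
\item[(a)] $\|\rho_vk\|_\HS\le C\|k\|_1$ for every $v\in\hyp$;
\item[(b)] $\int^\Gamma k_1(x,y)k_2(y,z)k_3(z,x)\,dx\,dy\,dz
\le C\|k_1\|_1\|k_2\|_1\|k_3\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By unfolding and Lemma \ref{geom}(b),
$$
\int_{X_\Gamma}\|\rho_vk\|_\HS^2\,dv
=\int^\Gamma k(x,y)^2\Bigl(\int_\hyp\rho_v(x,y)^2\,dv\Bigr)dx\,dy
\le C\|k\|_1^2 .
$$
Since $\rho_{v'}\le e^{d(v,v')}\rho_v$, the values of the invariant function
$v\mapsto\|\rho_vk\|_\HS$ are all within a fixed factor of one another.

(b) Insert the integral of Lemma \ref{geom}(c), unfold so that $v$ is the
restricted variable, and apply \eqref{cs}. This gives the bound
$c^{-1}\int_{X_\Gamma}\prod_j\|\rho_vk_j\|_\HS\,dv$, and (a) applies.
\end{proof}

\subsection{The Hamiltonian}
In the continuous model let $H=\nabla^*\nabla+V$, with $V$ real, bounded and
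$\Gamma$-invariant. In the discrete model take $W=\comp$ and let $H$ be any
self-adjoint periodic operator of finite range, such as the Harper operator of
\cite{CHMM}. A \emph{gap projection} is the spectral projection of $H$ for a
bounded interval whose end points lie outside the spectrum. The next lemma is
the standard argument of Combes and Thomas \cite{CT}.

\begin{lemma}\label{gap}
A gap projection $P$ lies in $\cb$, and its kernel $p$ decays rapidly.
\end{lemma}
\begin{proof}
The smooth function $f=\log\cosh d(0,\cdot)$ differs from $d(0,\cdot)$ by a
bounded amount, and has bounded gradient and Laplacian. Put
$H_s=e^{-sf}He^{sf}$. In the continuous model
$$H_s-H=-2s\nabla_{\operatorname{grad}f}-s\Delta f-s^2|df|^2,$$
and in the discrete model $H_s$ has kernel $H(x,y)e^{s(f(y)-f(x))}$. Take a
contour in the resolvent set which surrounds just the given interval. In both
models $(H_s-H)(\lambda-H)^{-1}$ is bounded, holomorphic in $s$, and $O(|s|)$
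uniformly for $\lambda$ on the contour. By the Neumann series the right side of
$$
e^{-sf}H^jPe^{sf}=\frac1{2\pi i}\oint\lambda^j(\lambda-H_s)^{-1}\,d\lambda,
\qquad j=0,1,
$$
is bounded and holomorphic on some disc $|s|<2\epsilon$. The identity holds for
imaginary $s$, when $e^{sf}$ is unitary. Between compactly supported vectors it
therefore continues to $s=\epsilon$.

So for compactly supported $\psi$ the function $\xi=Pe^{\epsilon f}\psi$
satisfies $\|e^{-\epsilon f}\xi\|+\|e^{-\epsilon f}H\xi\|\le C\|\psi\|$. It
follows that $\sup_{X_\Gamma}|\xi|\le C'\|\psi\|$. This is immediate in the
discrete model; in the continuous model use the interior elliptic estimate and
the two dimensional embedding $W^{2,2}\subset C^0$. By the Riesz
representation theorem $\int|p(x,y)|^2e^{2\epsilon f(y)}dy\le C'^2$ for
$x\in X_\Gamma$, which gives rapid decay.

Finally, $P$ is a continuous function of $H$ vanishing at infinity. In the
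discrete model $H\in\cb$, and we are done. In the continuous model add a
constant to make $H\ge0$. Then $P$ is a norm limit of operators
$\int\theta(t)\cos(t\sqrt H)\,dt$ with $\theta\in C_c^\infty(\real)$. These are
periodic by the same elliptic estimate, and their kernels vanish for large
$d(x,y)$ because waves propagate with finite speed.
\end{proof}

\section{The averaged Fredholm index}

For a periodic projection $P$ and an invariant function $c$ of three points,
define
$$
\langle c,P\rangle=4\pi i\int^\Gamma c(x,y,z)\,T_P(x,y,z)\,dx\,dy\,dz,
\qquad \tau_c(P)=\frac1{2\pi}\langle\Phi,P\rangle .
$$
The constant $4\pi i$ is the usual one for Chern numbers, and area is divided
by $2\pi$ as in Section 10 of \cite{CHMM}. With this normalisation $\tau_c(P)$
is the value on $(P,P,P)$ of the area cocycle of \cite{CHMM}. In the continuous
model that paper removes parallel transport from the kernels, so that it
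reappears in $T_P$ as a holonomy factor. In the discrete model the integral is
their twisted sum over $\gamma_0\gamma_1\gamma_2=1$.

We use Calder\'on's formula \cite[Proposition 19.1.14]{Ho}: if $R$ and $S$ are
bounded, and $1-SR$ and $1-RS$ are of trace class, then $R$ is Fredholm and
$\Index R=\Tr(1-SR)-\Tr(1-RS)$.

\begin{thm}\label{area}
Let $P$ be a periodic projection with $\|p\|_1<\infty$. Then $P\bar u_vP$ is
Fredholm on $P\chh$, with the same index $N(P)$ for all $v$ which are not atoms
of $m$. The integral defining $\tau_c(P)$ converges absolutely, and
$$
\tau_c(P)=\frac1{2\pi}\int_{X_\Gamma}\Index(P\bar u_vP)\,dv=2(g-1)N(P).
$$
\end{thm}
\begin{proof}
Put $Q=u_vP\bar u_v$ and $A_v=P-Q$. The kernel of $A_v$ is
$(1-u_v(x)\bar u_v(y))p(x,y)$, which has norm at most $4\rho_v|p|$. By Lemma
\ref{est}(a), $A_v$ is Hilbert--Schmidt, uniformly in $v$. For $R=P\bar u_vP$
and $S=Pu_vP$ we have
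$$
P-SR=P-PQP=PA_v^2,\qquad P-RS=\bar u_v(Q-QPQ)u_v=\bar u_vQA_v^2u_v .
$$
Calder\'on's formula on $P\chh$ therefore gives
\begin{equation}\label{cube}
\Index(P\bar u_vP)=\Tr A_v^3=\iiint\chi_v(x,y,z)\,T_P(x,y,z)\,dx\,dy\,dz .
\end{equation}

If $v'\to v$ and $v$ is not an atom, then $u_{v'}\to u_v$ almost everywhere,
and the kernels of the $A_{v'}$ are eventually dominated by $4e\rho_v|p|$.
Hence $A_{v'}\to A_v$ in Hilbert--Schmidt norm. The integer \eqref{cube} is
thus continuous on the complement of the countable set of atoms. This
complement is connected, so the integer is constant there.

Now integrate \eqref{cube} over $v\in X_\Gamma$. By \eqref{cs} the fourfold
integral converges absolutely, with bound
$\int_{X_\Gamma}\|A_v\|_\HS^3\,dv$. Unfolding and Lemma \ref{connes} give
$$
4\pi(g-1)N(P)=\int^\Gamma\Bigl(\int_\hyp\chi_v\,dv\Bigr)T_P\,dx\,dy\,dz
=\langle\Phi,P\rangle ,
$$
and the last integral converges absolutely by Fubini's theorem.
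\end{proof}

\begin{rems*}
(1) The hypothesis covers every projection in the summable algebra
$\mathcal B^\Gamma_0$ of \cite{CHMM}, whose defining condition is
$\int_{X_\Gamma}\|[u_v,P]\|_\HS^2\,dv<\infty$. Indeed, a projection in
\eqref{tensor} has finite trace $\|p\|_0^2$. Also, for $d(x,y)\ge1$, the points
within distance $1$ of $[x,y]$ which project orthogonally onto it fill an area
proportional to $d(x,y)$, and see the segment under an angle bounded below. So
$\int|u_v(x)-u_v(y)|^2dv\ge c\,d(x,y)$, and unfolding gives $\|p\|_1<\infty$.

(2) The trace on the continuous Fredholm module of \cite{CHMM} includes an
integration over $v\in X_\Gamma$. The analytic index it computes is therefore
the middle term in Theorem \ref{area}.

(3) Self-adjointness of $P$ is not used in the proof above or in the next
section. Both apply to idempotents, in particular to those representing the
$K_0$ classes of the rapid decay algebra $A_{\sigma,g}$ of \cite{CHMM}.
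\end{rems*}

\section{The Kubo formula}

In this section $P$ is a periodic projection with rapidly decaying kernel.

\begin{lemma}\label{cob}
If $h(x,y)=-h(y,x)$ is invariant and is bounded by a polynomial in $d(x,y)$,
then $\langle\delta h,P\rangle=0$.
\end{lemma}
\begin{proof}
The three terms converge absolutely by Lemma \ref{est}(b). They are equal, by
unfolding and the cyclic symmetry of $T_P$. Integrating over $z$ and using
$P^2=P$ turns the first into $4\pi i$ times
$$\int^\Gamma h(x,y)\tr\bigl(p(x,y)p(y,x)\bigr)\,dx\,dy,$$
which changes sign when $x$ and $y$ are exchanged.
\end{proof}

For a smooth 2-form $\beta$ on $\Sigma$ let $c_\beta(x,y,z)$ be the integral of
its lift over the oriented geodesic triangle. For closed real 1-forms $a,b$ on
$\Sigma$ choose primitives $\Omega_a,\Omega_b$ of their lifts. The Kubo
conductivity for this pair of directions is
$$
\kappa_{a,b}(P)=2\pi i\,\tr_\Gamma
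\Bigl(P\bigl[[\Omega_a,P],[\Omega_b,P]\bigr]\Bigr),
$$
where $\tr_\Gamma$ integrates the trace of the kernel along the diagonal over
$X_\Gamma$. Written out in kernels this is $\langle\Psi,P\rangle$, where
$\Psi(x,y,z)$ is the oriented area of the Euclidean triangle whose vertices are
the images of $x,y,z$ under $(\Omega_a,\Omega_b):\hyp\to\real^2$.

\begin{thm}\label{kubo}
One has
$$
\langle c_\beta,P\rangle=N(P)\int_\Sigma\beta,\qquad
\kappa_{a,b}(P)=N(P)\int_\Sigma a\wedge b .
$$
\end{thm}
\begin{proof}
On $\Sigma$ write $\beta=\lambda\omega+d\zeta$, with
$\lambda=\int_\Sigma\beta/(4\pi(g-1))$. By Stokes' theorem
$c_\beta=\lambda\Phi+\delta h$, where $h(x,y)=\int_{[x,y]}\zeta$. The first
formula follows from Theorem \ref{area} and Lemma \ref{cob}.

For the second take
$$
h(x,y)=\int_{[x,y]}\Bigl(\Omega_a-\tfrac12\bigl(\Omega_a(x)+\Omega_a(y)\bigr)
\Bigr)\,b .
$$
This is antisymmetric and $O(d(x,y)^2)$. It is invariant because
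$\Omega_a\circ\gamma-\Omega_a$ is constant. Stokes' theorem and the trapezoid
formula for Euclidean area give $\delta h=c_{a\wedge b}-\Psi$, so Lemma
\ref{cob} reduces the second formula to the first.
\end{proof}

Let $a_1,\dots,a_{2g}$ be the harmonic forms dual to a canonical homology
basis, so that $\int_\Sigma a_j\wedge a_{j+g}=1$. The Kubo cocycle of
\cite{CHMM} is the sum over these $g$ pairs, rescaled to the class of the area
form. Its value on $P$ is therefore
\begin{equation}\label{tk}
\tau_K(P)=\frac{2(g-1)}g\sum_{j=1}^g\kappa_{a_j,a_{j+g}}(P)
=2(g-1)N(P)=\tau_c(P).
\end{equation}

\section{The topological index}

Write $u=u_0$, so that $u(z)=z/|z|$.

\begin{lemma}\label{hom}
There is a homomorphism $N:K_0(C^*_r(\Gamma,\sigma))\to\ints$ such that
$N[P]=\Index(P\bar uP)$ for every space $\chh$ as in Section 3 and every
projection $P\in\cb$.
\end{lemma}
\begin{proof}
By Lemmas \ref{geom}(a) and \ref{est}(a), $[u,A]$ is Hilbert--Schmidt for a
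dense set of $A\in\cb$, hence compact for all of them. So $P\bar uP$ is
Fredholm. Its index is additive on orthogonal sums, and is unchanged when
$P=B^*B$ is replaced by $BB^*$ with $B\in\cb$.

Let $\tilde u$ take the constant value $u(\gamma0)$ on $\gamma X_\Gamma$. By
Lemma \ref{geom}(a), $u-\tilde u$ tends to zero at infinity, so
$(u-\tilde u)A$ is compact for $A\in\cb$. We may therefore compute the index
with $\tilde u$. In \eqref{tensor} this operator acts on the factor
$\ell^2(\Gamma)$ alone, and does so independently of $\chh$. The index thus
defines one homomorphism for all $\chh$.
\end{proof}

We recall the twisted Kasparov map
$\mu_\sigma:K^0(\Sigma)\to K_0(C^*_r(\Gamma,\sigma))$, identifying $K$-homology
with $K$-theory by Poincar\'e duality. Every multiplier on $\Gamma$ is
cohomologous to one coming from a connection $\nabla$ as in the continuous
model; fix such a $\nabla$, and a spin structure on $\Sigma$. Given a hermitian
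bundle $\ce$ on $\Sigma$ with connection, let $D$ be the Dirac operator on
$\hyp$ coupled to $\nabla$ and to the lift of $\ce$. Bundles on $\hyp$ are
trivial, so $D$ acts on a space of the kind described in Section 3. By
definition $\mu_\sigma[\ce]$ is the index class of $D^+$, that is, the
difference of the projections onto the graph of $D^+$ and onto the negative
spinors. It is additive in $\ce$ and independent of the connection on $\ce$.

If $0$ is isolated in the spectrum of $D$, replace $D$ by $tD$ and let
$t\to\infty$. The graph projections converge in norm, and show that
$\mu_\sigma[\ce]=[\Pi^+]-[\Pi^-]$, where $\Pi^\pm$ projects onto $\ker D^\pm$.

\begin{thm}\label{rank}
For every bundle $\ce$ on $\Sigma$ one has $N(\mu_\sigma[\ce])=\rank\ce$.
\end{thm}
\begin{proof}
Rank and degree identify $K^0(\Sigma)$ with $\ints^2$, so any two line bundles
of consecutive degrees generate it. It suffices, then, to treat a line bundle
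$\ce$ of large degree. Choose its connection so that its curvature and that of
$\nabla$ add up to $-iB\omega$ with $B$ constant. For large degree we have
$B>\frac12$.

The Lichnerowicz formula expresses $D^+D^-$ as a connection Laplacian plus the
constant $B-\frac12$. Hence $\Pi^-=0$, the point $0$ is isolated in the
spectrum of $D$, and $\mu_\sigma[\ce]=[\Pi^+]$.

The positive spinors form a square root of the canonical bundle, so $D^+$ is a
multiple of the $\bar\partial$ operator of a line bundle with curvature
$-i(B+\frac12)\omega$. On the disc the curvature determines this bundle up to a
gauge transformation, which commutes with $u$. We may therefore take it to be
the trivial holomorphic bundle with $|1|^2=(1-|z|^2)^{2B+1}$. Then $\ker D^+$
consists of the holomorphic functions which are square integrable against
$(1-|z|^2)^{2B-1}$ times Lebesgue measure, and has the orthogonal basis
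$1,z,z^2,\dots$. In polar coordinates $\bar uz^k=r^ke^{i(k-1)\vartheta}$, so
$$
\Pi^+\bar u\,1=0,\qquad \Pi^+\bar u\,z^k=c_kz^{k-1}\quad\text{with }c_k>0
\quad(k\ge1).
$$
The Fredholm operator $\Pi^+\bar u\Pi^+$ thus has a one dimensional kernel and
dense range, and its index is $1$.
\end{proof}

Theorems \ref{area} and \ref{rank}, Lemmas \ref{gap} and \ref{hom}, and
equation \eqref{tk} together give the main result.

\begin{thm}\label{main}
Let $\sigma$ be any multiplier on $\Gamma$, and let $P\in\cb$ be a projection
in the continuous or the discrete model.
\begin{enumerate}
\item If $\|p\|_1<\infty$, then
$\tau_c(P)=2(g-1)\Index(P\bar uP)\in2(g-1)\ints$.
\item If $p$ decays rapidly, then $\tau_K(P)=\tau_c(P)$.
\item Whenever $[P]=\mu_\sigma([\ce^0]-[\ce^1])$, one has
$\Index(P\bar uP)=\rank\ce^0-\rank\ce^1$.
\end{enumerate}
Every gap projection satisfies the hypotheses of {\rm(1)} and {\rm(2)}. Its
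Hall conductivity, by either definition, is therefore a multiple of $2(g-1)$,
and with $\ce^0,\ce^1$ as in {\rm(3)} it equals
$$2(g-1)(\rank\ce^0-\rank\ce^1).$$
\end{thm}

\begin{rems*}
(1) Every class in $H^2(\Gamma,\real)=H^2(\Sigma,\real)$ is represented by some
$c_\beta$. For rapidly decaying $P$, Theorems \ref{kubo} and \ref{rank} thus
also give the general index formula of Section 10 of \cite{CHMM}:
$$\langle c_\beta,P\rangle=(\rank\ce^0-\rank\ce^1)\int_\Sigma\beta .$$

(2) By Theorem \ref{rank} the homomorphism $N$ takes the value $1$. This is why
the ordinary index at one base point cannot carry the factor $2(g-1)$. A single
Fredholm operator whose index is exactly $\tau_c(P)$ is $P\bar u^{2(g-1)}P$,
since it equals $(P\bar uP)^{2(g-1)}$ modulo compact operators.
\end{rems*}

\end{document}
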